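\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Wiedemann-Franz Law For Hot and Dense QCD Matter:\\
Bounds at All Densities and Exact Degenerate Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The color string percolation model has been used to argue that hot QCD matter has the constant Lorenz number of a free electron gas, and relaxation time models recover that number at high density. We determine the Lorenz number $\mathbb L=\kappa/\sigma_{\rm el}T$ from the collision operator of weakly coupled three-flavor QCD and find a different law. Write $\bar q^2\mathbb L=\Lambda T^2/\mu^2$, where $\mu$ is the quark chemical potential and $\bar q^2$ the mean squared quark charge. At leading logarithmic order we prove that $\pi^4/10<\Lambda<3\pi^4/4$ for every $\mu/T$. We also solve the degenerate heat conduction problem exactly in both screening limits, where variational and numerical solutions have been used so far. With $m_D$ the Debye mass, the result is $\Lambda=\pi^4/9+4\pi^2/3+8\zeta(3)$ for $m_D\ll T\ll\mu$. For $T\ll m_D$ the collision operator is diagonal in Legendre polynomials, and $\Lambda\simeq8.55\,(m_D/T)^{4/3}$. The Lorenz number of weakly coupled quark matter thus has no plateau, and it vanishes in the degenerate limit.
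\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Heavy-ion collisions at RHIC and the LHC produce a quark-gluon plasma (QGP) whose evolution depends on its transport coefficients. The beam energy scan and the FAIR programme reach large baryon densities, where conduction of heat matters alongside conduction of charge. In a metal the thermal conductivity $\kappa$ and the electrical conductivity $\sigma_{\rm el}$ obey the Wiedemann-Franz law, $\mathbb L\equiv\kappa/\sigma_{\rm el}T=\pi^2/3e^2$. The overall collision rate cancels in this ratio, so $\mathbb L$ probes the way in which the medium relaxes.

Sahoo, Sahoo and Tiwari~\cite{SST} studied this ratio in the color string percolation model (CSPM)~\cite{CSPM}. They combined the CSPM mean free path with Drude formulas and obtained a temperature independent Lorenz number, like that of free electrons. In a fluid that conserves momentum, however, $\kappa$ grows as $1/\mu^2$ at small chemical potential~\cite{DG,SS,JFR}, and the law fails there~\cite{HRS,Dwibedi}. The situation at high density is less settled in this literature. It has been suggested that degenerate quark matter may restore the law~\cite{HS}, and Ref.~\cite{Dwibedi} leaves open whether the dense plasma behaves like a metal.

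The closest earlier work uses the QCD collision operator itself. Heiselberg and Pethick~\cite{HP} obtained variational relaxation times of degenerate quark matter. Their results already imply that heat and charge relax at different rates. Shternin and Yakovlev~\cite{SY} solved the integral equation for strongly screened heat conduction numerically. The conductivity matrix at finite $\mu/T$ was computed numerically at leading logarithmic order by Chen {\it et al.}~\cite{Chen}, and very recently at full leading order by Danhoni and Moore~\cite{DM26}. A variational solution in a finite basis bounds each conductivity from below only, and so it does not bound their ratio.

In the present work we bound both conductivities from both sides. This gives a replacement for the Wiedemann-Franz law that holds uniformly in $\mu/T$. We also obtain the exact solutions in the two degenerate regimes. To our knowledge, neither the bounds nor these solutions have been given before.

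Section~\ref{formulation} contains the derivations. In Section~\ref{RD} we collect the results and compare them with CSPM and other approaches. Section~\ref{summary} gives a summary and states the limitations.

\section{Formulation}
\label{formulation}

We consider three massless flavors with a common chemical potential $\mu=\mu_B/3>0$. This matter is electrically neutral, and $\bar q^2=\frac13\sum_fq_f^2=2e^2/9$. We define
\begin{equation}
\Lambda=\frac{\mu^2}{T^2}\,\bar q^2\,\mathbb L .
\end{equation}
Except in Section~\ref{cold} and in the final results, we set $T=1$.

\subsection{Kinetic Equation}

Write $\delta f_a=F_a\chi_a$ for the departure of species $a$ from equilibrium, where $F_a=f_a(1\pm f_a)$, and let $\nu_a$ be its degeneracy. The conductivity of a current $j_a$ is~\cite{AMY,DM26}
\begin{equation}
\sup_\chi\Big\{2\sum_a\nu_a\int_{\bm p}F_aj_a\chi_a-Q[\chi]\Big\},\qquad \int_{\bm p}=\int\frac{d^3p}{(2\pi)^3},
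\label{var}
\end{equation}
where $Q$ is the quadratic form of the linearized collision operator. For $\sigma_{\rm el}$ the current is $q_a\hat p_z$. For $\kappa$ it is $(p-hb_a)\hat p_z$, where $b_a=1,-1,0$ for quarks, antiquarks and gluons, and $h$ is the enthalpy per net quark. The first current is a flavor octet and the second a singlet, so there is no thermoelectric cross term.

For $m_D\ll T$, at leading order in $\ell=\ln(T/m_D)$, the collisions are soft gluon exchange and quark-gluon conversion~\cite{AMY,HT,DM22}. In the vector channel,
\begin{equation}
Q=\min_{\bm U}\sum_a\nu_aD_a\int_{\bm p}F_a|\nabla_{\bm p}\chi_a-\bm U|^2
+\frac{g^2C_Fm_F^2\ell}{8\pi\cosh^2(\mu/2)}\sum_{a=q,\bar q}\nu_a\int_{\bm p}\frac{f_a+n}{p}(\chi_a-\chi_g)^2 .
\label{Q}
\end{equation}
Here $n=1/(e^p-1)$, $D_a=g^2C_am_D^2\ell/8\pi$ with $C_a$ the color Casimir, and
\begin{equation}
m_D^2=9m_F^2=\tfrac32g^2(1+y),\qquad y=\mu^2/\pi^2 .
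\end{equation}

The first term of Eq.~(\ref{Q}) comes from contracting $\nabla\chi_a(\bm p)-\nabla\chi_b(\bm p')$ twice with the massless Landau kernel $(1-\bm v\cdot\bm v')\delta_{ij}+v_iv_j'+v_i'v_j$. Since $\nabla\chi$ is even in $\bm p$, only $\delta_{ij}$ survives. The double integral is then a variance, which is the minimum over $\bm U$. In the second term, annihilation and Compton scattering together give a quark the weight
\[
\frac{f_q(1+n)}{1+e^\mu}\int_0^\infty dk\,k\,(f_q+f_{\bar q}+2n)=\frac{f_q+n}{4\cosh^2(\mu/2)}\,\frac{\pi^2(1+y)}{2},
\]
and similarly for an antiquark. The normalization is that of Refs.~\cite{AMY,HT} at $\mu=0$.

Both currents are orthogonal to the momentum mode $\chi_a=p_z$, and the conversion term is unchanged by adding this mode. We may therefore absorb $\bm U$ into $\chi$ in Eq.~(\ref{var}) and set $\bm U=0$.

We now put antiquarks on the negative momentum axis, writing $\chi_q=\psi(p)\hat p_z$, $\chi_{\bar q}=-\psi(-p)\hat p_z$ and $\chi_g=\chi(p)\hat p_z$. For real $p$ let
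\begin{equation}
x=p-\mu,\quad f=\frac1{e^x+1},\quad F=f(1-f),\quad u=\tanh\frac x2,\quad \av{\,\cdot\,}=\int_{-\infty}^\infty dp\,F\,(\cdot).
\end{equation}
The moments $M_k=\av{p^k}$ are
\begin{equation}
M_0=1,\quad M_1=\mu,\quad M_2=\pi^2(y+\tfrac13),\quad M_3=\pi^2\mu(1+y),\quad M_4=\pi^4(y^2+2y+\tfrac7{15}).
\end{equation}
The ideal equation of state gives
\begin{equation}
h=\frac{M_4+32\pi^4/135}{M_3}=\mu+\delta,\qquad \delta=\frac{\pi^2d}{\mu},\qquad d=1-\frac{8}{27(1+y)} .
\end{equation}
After the angular integrations, with $D=D_q$,
\begin{equation}
\sigma_{\rm el}=\frac{3\bar q^2\cS}{\pi^2D},\qquad \kappa=\frac{3\cK}{\pi^2D},\qquad \Lambda=\frac{\mu^2\cK}{\cS},
\label{ratio}
\end{equation}
where
\begin{align}
\cS&=\sup_\psi\Big\{2\av{p^2\psi}-E[\psi]-c\int W\psi^2dp\Big\},\label{S}\\
\cK&=\sup_{\psi,\chi}\Big\{2\av{p^2(x-\delta)\psi}+\frac{16}{9}\int_0^\infty k^3F_g\chi\,dk-E[\psi]-2E_g[\chi]-c\int W(\psi-\tilde\chi)^2dp\Big\}.\label{K}
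\end{align}
In these expressions $E[\psi]=\av{p^2\psi'^2+2\psi^2}$, and $E_g$ is the same form on $k>0$ with weight $F_g=n(1+n)$. Also $\tilde\chi(p)={\rm sgn}(p)\chi(|p|)$, $W=p(f+n)\ge0$ and $c=1/[9\cosh^2(\mu/2)]$. The suprema may be taken over piecewise smooth functions of polynomial growth.

We have $\int W\,dp=\pi^2(1+y)/2$ and $\int p^2W\,dp=\pi^4(1+y)^2/4$. Since $\cosh^2(\mu/2)\ge1+\mu^2/4+\mu^4/48\ge(1+y)^2$, it follows that
\begin{equation}
c\int W\,dp<\frac{5}{9(1+y)},\qquad c\int p^2W\,dp\le\frac{\pi^4}{36}.
\label{conv}
\end{equation}

Any trial function gives a lower bound on $\cS$ or $\cK$. For upper bounds we drop the nonnegative conversion term and use a dual principle, in the spirit of Thomson's principle and of Ref.~\cite{JSW}. Suppose that two functions $A$ and $B$ satisfy
\begin{equation}
2pFB-(p^2FA)'=p^2Fj ,
\label{flux}
\end{equation}
and that $p^2FA$ vanishes at $p=0$ and decays exponentially at infinity. Integration by parts gives $\av{p^2j\psi}=\av{p^2A\psi'+2pB\psi}$. Completing the squares,
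\begin{equation}
\sup_\psi\{2\av{p^2j\psi}-E[\psi]\}\le\av{p^2(A^2+2B^2)} .
\label{dual}
\end{equation}
The same holds for gluons with $F$ replaced by $F_g$. For $A=B$, Eq.~(\ref{flux}) reduces to $(FA)'=-Fj$.

\subsection{Electrical Conductivity}

We first need a lower bound on $R=\av{|p|^3}$:
\begin{equation}
R^2\ge\pi^6G(y),\qquad G=y^3+2y^2+0.8y+0.12 .
\label{G}
\end{equation}
For $y\ge0.6$ this follows from $R\ge M_3$. For $y\le0.6$ put $z=\mu^2<6$. The function $R(\mu)$ is even, with $R(0)=9\zeta(3)$, $R''(0)=12\ln2$ and $R''''=3\,{\rm sech}^2(\mu/2)\ge3(1-z/4)$. Hence
\[
R\ge9\zeta(3)+6z\ln2+\frac{z^2}{8}-\frac{z^3}{480}\ge10.8+4.15z+0.11z^2 .
\]
Squaring gives $R^2-\pi^6G\ge1.27+11.7z-0.15z^2-0.09z^3>0$, which proves Eq.~(\ref{G}).

Taking $\psi\propto|p|$ in Eq.~(\ref{S}) and using Eq.~(\ref{conv}),
\begin{equation}
\cS\ge\frac{R^2}{3M_2+\pi^4/36}\ge\frac{\pi^4G}{3y+1.275}.
\label{Slow}
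\end{equation}
At $\mu=0$ the first expression gives the conductivity $2^43^6\zeta(3)^2/[\pi^3(36+\pi^2)g^4\ell]$ per flavor of unit charge. This is the one-function result of Ref.~\cite{AMY}, which checks the normalization.

For the upper bound take $j=1$, $A=a\,{\rm sgn}(p)$ and $B=A+p(1-Au)/2$. These satisfy Eq.~(\ref{flux}) because $F'=-uF$. Integration by parts gives $\av{u\phi}=\av{\phi'}$ and $\av{u^2\phi}=\av{\phi}/3+2\av{\phi''}/3$. The right side of Eq.~(\ref{dual}) is therefore
\[
\tfrac12M_4-2aR+a^2(M_2+\tfrac16M_4).
\]
We minimize over $a$. We then use $6M_2+M_4\le\pi^4(y^2+2.61y+0.67)$ and
\[
G-(0.75y+0.1)(y^2+2.61y+0.67)=y(0.25y^2-0.0575y+0.0365)+0.053>0 .
\]
The result is
\begin{equation}
\cS\le\frac{M_4}{2}-\frac{6R^2}{6M_2+M_4}\le\pi^4(0.5y^2+0.545y+0.175).
\label{Sup}
\end{equation}
A constant $\psi$ gives $\cS\ge M_2^2/(2+c\int Wdp)$. Together with Eq.~(\ref{Sup}), this shows that
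\begin{equation}
\cS=\tfrac12\mu^4+O(\mu^2),\qquad\mu\to\infty .
\label{Sinf}
\end{equation}

\subsection{Thermal Conductivity}

{\it Lower bound.} Take $\psi=a(1+rp)$ and $\chi=ark$ in Eq.~(\ref{K}). The part proportional to $r$ is the momentum mode, so it drops out of the source and of the conversion term. The source is $a(M_3-hM_2)$, where
\begin{equation}
\mu(hM_2-M_3)=\pi^4\,\frac{27y^2+30y+19}{81(1+y)} .
\label{src}
\end{equation}
The quadratic part is $a^2[2+4r\mu+3\pi^2(1+y)r^2+c\int Wdp]$. By Eq.~(\ref{conv}), its minimum over $r$ is less than $a^2(23+6y)/[9(1+y)]$. Maximizing over $a$,
\begin{equation}
\mu^2\cK\ge\frac{\pi^8(27y^2+30y+19)^2}{729(1+y)(23+6y)} .
\label{Klow}
\end{equation}

{\it Upper bound.} Without conversion, quarks and gluons decouple. For the gluons, with $j=k$, take $F_gA=F_gB=kn-\ln(1-e^{-k})$. The inequality $-(1-v)\ln(1-v)\le v$, with $v=e^{-k}$, gives $F_gA^2\le(k+1)^2e^{-k}$. Their contribution to $\cK$ is then at most
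\begin{equation}
\frac12\Big(\frac89\Big)^2\,3\int_0^\infty k^2(k+1)^2e^{-k}dk=\frac{32}{81}\cdot114<45.04 .
\label{glue}
\end{equation}

For the quarks we use the entropy per mode, $s(x)=xf+\ln(1+e^{-x})$, which is even and obeys $s'=-xF$. The pair $A=B=\theta\equiv s/F$ solves Eq.~(\ref{flux}) for $j=x$. Integration by parts gives $\av\theta=\pi^2/3$ and $\av{x^2\theta}=7\pi^4/45$. Using $f$ as the integration variable,
\begin{equation}
\av{\theta^2}=\int_0^1\Big[\frac{\ln f}{1-f}+\frac{\ln(1-f)}{f}\Big]^2df=\frac{2\pi^2}{3}+4\zeta(3).
\label{t0}
\end{equation}
For $x>0$, the inequality $(1+v)\ln(1+v)\le v+v^2/2$ gives $F\theta^2\le e^{-x}(x+1+e^{-x}/2)^2$. Hence $\av{x^2\theta^2}\le2(38+\frac58+\frac1{54})<77.29$.

Let $(A_1,B_1)$ be any solution of Eq.~(\ref{flux}) for $j=1$. Then $(\theta-\delta A_1,\theta-\delta B_1)$ is a solution for $j=x-\delta$. Equations~(\ref{dual}) and (\ref{glue}) give
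\begin{equation}
\cK\le34.17\mu^2+277-2\delta\av{p^2\theta(A_1+2B_1)}+\delta^2\av{p^2(A_1^2+2B_1^2)} .
\label{Kmaster}
\end{equation}
After multiplication by $\mu^2/\pi^8$, the first two terms are at most $0.351y^2+0.289y$. We choose $(A_1,B_1)$ differently in two ranges of $y$.

For $y\ge0.4$ take $A_1=0$ and $B_1=p/2$. The two averages in Eq.~(\ref{Kmaster}) are $\pi^4\mu(y/3+7/15)$ and $M_4/2$. With $t=1/(1+y)\le5/7$,
\begin{align}
\mu^2\cK/\pi^8&\le0.351y^2+0.289y-d\big(\tfrac23y^2+\tfrac{14}{15}y\big)+\tfrac12d^2\big(y^2+2y+\tfrac7{15}\big)\nonumber\\
&\le0.185y^2+0.257y+0.06+0.0791t-0.0234t^2\nonumber\\
&\le0.185y^2+0.257y+0.105 .
\label{Kup1}
\end{align}

For $y\le0.4$, where $\mu<2$, take $FA_1=FB_1=f$ for $p>0$ and $FA_1=FB_1=f-1$ for $p<0$. The second average in Eq.~(\ref{Kmaster}) is $12\cosh\mu$. The first is $3X$, with
\[
X(\mu)=\int_0^\infty k^2\big[(\theta f)(k-\mu)-(\theta f)(k+\mu)\big]dk ,
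\]
where $\theta f$ is regarded as a function of $x$. Since $-(\theta f)'=e^{-x}\ln(1+e^x)\ge xe^{-x}$, we have $X'\ge12\cosh\mu-4\mu\sinh\mu$. This is at least 12, because $3\tanh(\mu/2)\ge\mu$ for $0\le\mu\le2$. Thus $X\ge12\mu$, and
\[
\mu^2\cK/\pi^8\le0.351y^2+0.289y+\frac{12}{\pi^4}\big(d^2\cosh\mu-6dy\big).
\]
The bracket increases with $d$ for $d\ge19/27$. The function $d(y)$ is concave, so it lies below its tangent $13/18+y/6$ at $y=1/3$. The function $\cosh\mu$ is convex in $y$, so $\cosh\mu\le1+6.8y$ on this range. The bracket is therefore at most $0.522-0.531y+0.714y^2$, and
\begin{equation}
\mu^2\cK/\pi^8\le0.44y^2+0.224y+0.065 .
\label{Kup2}
\end{equation}

{\it Large $\mu$.} Here the two principles can be made to meet. Take $\chi=0$ and $\psi=\Theta(x)-\pi^2\mu/6$, where $\Theta(x)=\int_0^x\theta\,dx'$ is odd. We have $\av{x\Theta}=\av{\theta^2}$ and $\delta=\pi^2/\mu+O(\mu^{-3})$. Both $\av{p^2(x-\delta)\psi}$ and $E[\psi]$ then equal $\mu^2(\av{\theta^2}+\pi^4/18)+O(1)$, and the conversion term is exponentially small. This gives the lower bound.

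For the upper bound take
\[
A=\theta+\frac{\eta}{\mu},\qquad \eta(x)=\frac2F\int_x^\infty F\Big(\theta-\frac{\pi^2}{3}\Big)dx' .
\]
The integrand has zero total integral, so $\eta$ grows at most linearly in $|x|$. Equation~(\ref{flux}) gives
\[
B=A-\frac{\delta p}{2}-\frac p\mu\Big(\theta-\frac{\pi^2}{3}\Big)=-\frac{\pi^2}{6}+O\Big(\frac{1+x^2}{\mu}\Big).
\]
The right side of Eq.~(\ref{dual}) is then $\mu^2(\av{\theta^2}+\pi^4/18)+O(\mu)$, and the gluons add $O(1)$. Hence
\begin{equation}
\cK=\mu^2\Big[\frac{\pi^4}{18}+\frac{2\pi^2}{3}+4\zeta(3)\Big]+O(\mu).
\label{Kinf}
\end{equation}

{\it Small $\mu$.} The weights $F$ and $cW$ differ from their values at $\mu=0$ by factors between $e^{-2\mu}$ and $e^{2\mu}$. The source in Eq.~(\ref{K}), divided by $h$, tends to $-\av{p^2\psi}$. The convergence is in the norm dual to $E+2E_g$, by Eq.~(\ref{dual}) with $A=0$ and by Eq.~(\ref{glue}). The limiting problem is invariant under charge conjugation, $(\psi(p),\chi)\to(\psi(-p),-\chi)$. Its maximizer therefore has $\chi=0$, and the problem reduces to Eq.~(\ref{S}). Since $\mu h\to19\pi^2/27$,
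\begin{equation}
\frac{\cK}{h^2\cS}\to1,\qquad\Lambda\to\Big(\frac{19\pi^2}{27}\Big)^2 .
\label{zero}
\end{equation}

\subsection{Conductivities Below the Screening Scale}
\label{cold}

We now restore $T$, so that $x=(p-\mu)/T$, and consider unpaired matter with $T\ll m_D\ll\mu$. Collisions are dominated by Landau damped transverse gluons~\cite{HP}. A quark gives up energy $\omega=T(x-x')$ and momentum $q$ at the rate
\begin{equation}
d\Gamma=\frac{g^2C_F}{4\pi^2}\,\big|1+n(\omega/T)\big|\,[1-f(x')]\,\frac{2bq^2}{q^6+b^2}\,dq\,d\omega,\qquad b=\frac\pi4m_D^2|\omega| .
\end{equation}
The $q$ integral equals $\pi/3$, and the mean of $q^2$ at fixed $\omega$ is $2b^{2/3}$. For $\chi=\phi(x)\hat p_z$ we obtain
\begin{equation}
Q=\frac{\Gamma_0}{2}\iint dx\,dx'\,w\,\Big\{[\phi(x)-\phi(x')]^2+\frac{2b^{2/3}}{\mu^2}\phi(x)\phi(x')\Big\},
\label{Qcold}
\end{equation}
where
\begin{equation}
\Gamma_0=\frac{g^2C_FT}{12\pi},\qquad w^{-1}=8\cosh\frac x2\cosh\frac{x'}2\Big|\sinh\frac{x-x'}2\Big| .
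\end{equation}
Averages are now $\av\phi=\int F\phi\,dx$. Longitudinal exchange and the recoil of the scatterers correct the thermal rate at relative orders $T/m_D$ and $(T/m_D)^{2/3}$~\cite{SY}. In the octet channel the recoil cancels, and longitudinal exchange enters at relative order $(T/m_D)^{1/3}$~\cite{HP}.

The first term of Eq.~(\ref{Qcold}) can be diagonalized exactly. In the variable $u=\tanh(x/2)$,
\begin{equation}
F\,dx=\frac{du}{2},\qquad w\,dx\,dx'=\frac{du\,du'}{2|u-u'|}.
\end{equation}
This term is thus $\Gamma_0\av{\phi\,\mathcal T\phi}$, where
\begin{equation}
\mathcal T\phi(u)=\int_{-1}^1\frac{\phi(u)-\phi(u')}{|u-u'|}\,du',\qquad \mathcal TP_l=2H_lP_l,\qquad H_l=\sum_{k=1}^l\frac1k .
\label{tuck}
\end{equation}
The eigenvalue relation for the Legendre polynomials $P_l$ is known from slender body theory~\cite{Tuck}. It holds because $\mathcal T$ is symmetric and maps $u^l$ to $2H_lu^l$ plus terms of lower degree.

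For heat conduction, the freedom to add the momentum mode lets us impose $\av\phi=0$. The source then reduces to $x$, and the second term of Eq.~(\ref{Qcold}) is negligible against the gap $2\Gamma_0$. Since $(1-u^2)\,dx/du=2$, Legendre's equation gives $\int_{-1}^1xP_l\,du=4/[l(l+1)]$ for odd $l$. Therefore
\begin{equation}
\kappa=\frac{3\mu^2T}{\pi^2}\sup_\phi\{2\av{x\phi}-Q\}=\frac{3\mu^2T}{\pi^2}\frac{Z}{2\Gamma_0},\qquad
Z=\sum_{l\ {\rm odd}}\frac{z_l}{H_l},\qquad z_l=\frac{4(2l+1)}{l^2(l+1)^2}.
\label{Z}
\end{equation}
The sums over odd $l$ satisfy $\sum z_l=\av{x^2}=\pi^2/3$ and $\sum z_lH_l=\av{x\mathcal Tx}/2=3\zeta(3)$. The terms of $Z$ with $l\le13$ add up to $3.1409$. The remainder exceeds $0.0025$ by the Cauchy-Schwarz inequality, and it is below $0.0029$ because $H_l\ge H_{15}$ there. Thus $3.143<Z<3.144$.

The electric current is the mode $l=0$, which relaxes only through the second term of Eq.~(\ref{Qcold}). Its rate $1/\tau$ is much smaller than the gap, so its mixing with the other modes is negligible. Using $\int w\,dx=|v|/[4\sinh^2(v/2)]$ at fixed $v=x-x'$,
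\begin{equation}
\sigma_{\rm el}=\frac{3\bar q^2\mu^2\tau}{\pi^2},\qquad
\frac1\tau=Q[1]=\frac{2\Gamma_0}{\mu^2}\Big(\frac{\pi m_D^2T}{4}\Big)^{2/3}\Gamma(\tfrac83)\,\zeta(\tfrac53).
\label{tau}
\end{equation}
This is the momentum relaxation rate of Ref.~\cite{HP}.

\subsection{Lorenz Number}

It remains to combine the leading logarithmic bounds. By Eqs.~(\ref{Sup}) and (\ref{Klow}), the inequality $\Lambda>\pi^4/10$ follows from
\[
\tfrac{10}{729}(27y^2+30y+19)^2-(1+y)(23+6y)(0.5y^2+0.545y+0.175)>7y^4+4y^3-2y^2-2y+0.92>0 .
\]
The last step uses $7y^4-2y^2\ge-1/7$ and $4y^3-2y>-0.55$ for $y\ge0$.

Let $k(y)$ be the quadratic bound in Eq.~(\ref{Kup2}) for $y\le0.4$ and in Eq.~(\ref{Kup1}) for $y\ge0.4$. By Eq.~(\ref{Slow}), the inequality $\Lambda<3\pi^4/4$ follows from the positivity of
\[
\tfrac34G-(3y+1.275)\,k=
\begin{cases}
-0.57y^3+0.267y^2+0.1194y+0.007125, & y\le0.4,\\
0.195y^3+0.493125y^2-0.042675y-0.043875, & y\ge0.4 .
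\end{cases}
\]
The first expression is positive because $0.57y<0.267$. The second is positive at $y=0.4$ and increases beyond it.

\section{Results and Discussions}
\label{RD}

Our main result is that, at leading logarithmic order and for every $\mu/T>0$,
\begin{equation}
\boxed{\;\frac{\pi^4}{10}\,\frac{T^2}{\mu^2}<\bar q^2\,\frac{\kappa}{\sigma_{\rm el}T}<\frac{3\pi^4}{4}\,\frac{T^2}{\mu^2}\;}
\label{main}
\end{equation}
The combination that stays of order one is therefore $\kappa\mu^2/\sigma_{\rm el}T^3$. Its limiting values follow from Eqs.~(\ref{Sinf}), (\ref{Kinf}), (\ref{zero}), (\ref{Z}) and (\ref{tau}):
\begin{equation}
\Lambda\simeq
\begin{cases}
(19\pi^2/27)^2\simeq48.24, & \mu,\,m_D\ll T,\\[3pt]
\pi^4/9+4\pi^2/3+8\zeta(3)\simeq33.60, & m_D\ll T\ll\mu,\\[3pt]
Z\,\Gamma(\frac83)\zeta(\frac53)\,(\pi/4)^{2/3}(m_D/T)^{4/3}\simeq8.55\,(m_D/T)^{4/3}, & T\ll m_D\ll\mu .
\end{cases}
\label{limits}
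\end{equation}
The first line is the known enthalpy law $\bar q^2\mathbb L=(h/T)^2$~\cite{Dwibedi}. The other two lines are the exact degenerate solutions. In both of them $\mathbb L$ vanishes as $T/\mu\to0$. According to Eq.~(\ref{main}), the free electron value $\bar q^2\mathbb L=\pi^2/3$ can be reached only within $1.72<\mu/T<4.72$.

We first compare with CSPM. Reference~\cite{SST} uses the Anderson-Witting equation with a relaxation time equal to the mean free path $L/(1-e^{-\xi})$, where $L$ is the string length and $\xi$ the percolation density. It then takes $\kappa$ from the Drude formula for a degenerate gas. If the same kinetic equation is applied to the heat current of Eq.~(\ref{var}), as in Ref.~\cite{JFR}, the mean free path cancels and $\bar q^2\mathbb L=h(hM_2-M_3)/M_2$. With Eq.~(\ref{src}),
\begin{equation}
\bar q^2\mathbb L_{\rm CSPM}=\frac{\pi^2}{3}\left[1+\frac{567y^3+1431y^2+1353y+361}{243\,y(1+y)^2(1+3y)}\right],\qquad y=\frac{\mu^2}{\pi^2T^2}.
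\label{cspm}
\end{equation}
This is independent of $\xi$ and always exceeds $\pi^2/3$. The constant Lorenz number of Ref.~\cite{SST} corresponds, up to the normalization of the charge, to the limit $\mu/T\to\infty$ of Eq.~(\ref{cspm}). At small $\mu/T$, Eq.~(\ref{cspm}) agrees with QCD. For $\mu>3\pi T/2$ it violates Eq.~(\ref{main}), by a factor that grows as $\mu^2/T^2$.

The origin of the difference is simple. A single relaxation time makes the energy and the direction of a quark relax together. Under soft scattering, a quark changes its energy by $T$ in a time of order $T^2/D$, but it needs a time of order $\mu^2/D$ to change direction. The first time limits the heat current and the second limits the electric current. The restoration of the Wiedemann-Franz law considered in Ref.~\cite{HS} therefore does not occur at weak coupling.

The enthalpy law of Ref.~\cite{Dwibedi} was derived for a single flavor, where the electric current is proportional to the baryon current. In neutral three-flavor matter the two currents lie in different flavor channels, and that law holds only as $\mu/T\to0$.

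We next compare with earlier solutions of the QCD problem. With $\alpha_s=g^2/4\pi$, the exact degenerate thermal conductivities are
\begin{equation}
\kappa=\frac{3}{8\pi}\Big[\frac{\pi^4}{9}+\frac{4\pi^2}{3}+8\zeta(3)\Big]\frac{T^2}{\alpha_s^2\ell}\quad(m_D\ll T\ll\mu),\qquad
\kappa=\frac{9Z}{16\pi}\frac{m_D^2}{\alpha_s^2}\quad(T\ll m_D).
\end{equation}
The powers of $T$ and $m_D$ are those of Heiselberg and Pethick~\cite{HP}. Their trial function, linear in the energy, replaces the bracket by $\pi^4/3$ and $Z$ by $\pi^4/[27\zeta(3)]$. The exact values are larger by factors $1.035$ and $1.047$, respectively.

Equation~(\ref{tuck}) also solves Eq.~(42) of Shternin and Yakovlev~\cite{SY}, which governs heat conduction by electrons and muons in neutron star cores. They found numerically that the correction to the variational result is $C\approx1$. Its exact value is
\begin{equation}
C=\frac{27\zeta(3)}{\pi^4}\sum_{l\ {\rm odd}}\frac{4(2l+1)}{l^2(l+1)^2H_l}\simeq1.047 .
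\end{equation}

\section{Summary and Outlook}
\label{summary}

We have determined the Wiedemann-Franz ratio of three-flavor quark matter from the QCD collision operator. At leading logarithmic order it lies between two fixed multiples of $T^2/\mu^2$ at all densities. In the degenerate regime we have solved the heat conduction problem exactly on both sides of the screening scale. Weakly coupled QCD matter does not behave like a free electron gas at either low or high density. The constant Lorenz number found with a percolation mean free path is a property of the single relaxation time model.

These results assume weak coupling, massless unpaired quarks and equal flavor chemical potentials. Corrections of order $1/\ell$ are not small at collider temperatures, and there the numerical leading order calculation of Ref.~\cite{DM26} remains the better guide to individual conductivities. The constants in Eq.~(\ref{main}) are not optimal, and we have not solved the crossover $T\sim m_D$. Finding a dual bound like Eq.~(\ref{dual}) for the full leading order operator would be a natural next step.

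\end{document}
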